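\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbb X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\Sync}{\mathrm{Sync}}
\newcommand{\Base}{\mathrm{Base}}
\newcommand{\EXP}{\textup{EXPTIME}}
\newcommand{\EEXP}{\textup{2-EXPTIME}}
\newcommand{\NEEXP}{\textup{2-NEXPTIME}}
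\newcommand{\eoe}{\hfill$\triangle$}

\title{The complexity of primitive positive constructability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Primitive positive constructions are the standard way to reduce one constraint satisfaction problem to another. We prove that deciding whether a finite structure pp-constructs another finite structure is \EEXP-complete, even if all relations are binary. The same holds for deciding whether two finite structures have the same pp-constructability type. For every fixed target structure the problem is in \EXP, and for some fixed target it is \EXP-complete. For finite promise templates, pp-constructability is \NEEXP-complete.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{constraint satisfaction problem} (CSP) of a finite structure $\A$ asks whether a given structure has a homomorphism to $\A$. Such problems are compared by means of \emph{pp-constructions}, which were introduced by Barto, Opr\v{s}al, and Pinsker~\cite{BOP}. If $\A$ pp-constructs $\B$, then the CSP of $\B$ reduces to that of $\A$ by replacing variables and constraints with gadgets. The dichotomy theorem of Bulatov and Zhuk~\cite{Bulatov,Zhuk} can be phrased in these terms: the CSP of $\A$ is in P unless $\A$ pp-constructs the triangle $\mathbb K_3$. Barto, Bul\'in, Krokhin, and Opr\v{s}al~\cite{BBKO} extended pp-constructions to promise CSPs.

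How hard is it to find out whether such a reduction exists? The definition bounds neither the dimension of a pp-construction nor the length of its formulas. Nevertheless, the question is decidable, because it amounts to the existence of a homomorphism from a finite \emph{free structure} to $\B$~\cite{BBKO}. This structure has at most doubly exponential size, which places the problem in \NEEXP. In the other direction, a result of Chen and Larose~\cite{ChenLarose} shows that it is coNP-complete to decide whether a structure pp-constructs $\mathbb K_3$. As far as we know, the complexity of the general problem has remained open.

Several neighbouring problems are understood. Willard~\cite{Willard} proved that pp-definability is co-NEXPTIME-complete. Kozik~\cite{Kozik} proved that membership of a finite algebra in the variety generated by another one is \EEXP-complete. Larrauri~\cite{Larrauri} showed that various properties of promise templates, such as having a cyclic polymorphism, are undecidable. Feller and Pinsker~\cite{FellerPinsker} studied the decidability of bi-interpretability for infinite structures. The lower bounds among these results do not readily transfer to our problem. A pp-construction may change the domain and may pass to a homomorphically equivalent structure, so a reduction has to exclude many unintended constructions.

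In this article we determine the complexity of pp-constructability (Theorem~\ref{thm:main}).
\begin{itemize}
\item For finite structures it is \EEXP-complete. Equivalently, it is \EEXP-complete to decide whether there is a minor-preserving map between the polymorphism clones of two given finite structures.
\item There is a fixed structure $\B$ such that it is \EXP-complete to decide whether a given structure pp-constructs $\B$. No fixed target gives a harder problem.
\item For finite promise templates it is \NEEXP-complete.
\end{itemize}
By the time hierarchy theorem, the first problem has no exponential-time algorithm and the second has no polynomial-time algorithm.

The upper bounds follow quickly from known results, and the deterministic ones rest on the dichotomy theorem. The work lies in the lower bounds. We construct structures $\A$ and $\B$ together with one pp-power of $\A$ whose elements encode the configurations of a Turing machine. This pp-power is homomorphically equivalent to $\B$ if the machine rejects. If the machine accepts, we use directed cycles of prime length to show that no pp-construction works.

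\subsection*{Outline}
Section~\ref{sec:prelim} recalls pp-constructions and free structures, and Section~\ref{sec:upper} derives the upper bounds. In Section~\ref{sec:cycles} we construct polymorphisms of a digraph built from two prime cycles. Section~\ref{sec:present} introduces a succinct labelling problem and proves its hardness. The reduction from this problem to pp-constructability is given in Section~\ref{sec:reduction}, where the central step is Lemma~\ref{lem:no}. In Section~\ref{sec:main} we put the pieces together.

\section{Preliminaries}\label{sec:prelim}

All structures are finite and nonempty and have a finite relational signature. As inputs, they are given by listing their elements and the tuples of their relations.

\subsection*{Notation}
\begin{itemize}
\item A tuple $t\in A^D$ is a map $D\to A$, and $\im(t)$ is the set of its entries.
\item The $i$-th projection of a set of tuples is denoted by $\pi_i$.
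\item We write $\varphi\colon U\rightharpoonup V$ for a partial map with \emph{nonempty} domain. Two partial maps are equal if they have the same domain and the same values.
\item We write $\A\to\B$ if $\A$ has a homomorphism to $\B$.
\item Hardness refers to polynomial-time many-one reductions.
\end{itemize}

\subsection{Primitive positive constructions}

A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas, where equalities and the formula \emph{false} count as atomic. A \emph{(promise) template} is a pair $(\A',\A)$ of structures with $\A'\to\A$. A \emph{pp-power} of $(\A',\A)$ is a pair $(\CC',\CC)$ of structures with domains $(A')^T$ and $A^T$, for a nonempty finite set $T$, such that each $k$-ary relation is defined in $\A'$ and in $\A$ by the same pp-formula in $k|T|$ variables.

\begin{definition}
The template $(\A',\A)$ \emph{pp-constructs} the template $(\B',\B)$, written $(\A',\A)\le(\B',\B)$, if it has a pp-power $(\CC',\CC)$ with $\B'\to\CC'$ and $\CC\to\B$. For structures, $\A\le\B$ means $(\A,\A)\le(\B,\B)$. Structures with $\A\le\B\le\A$ have the same \emph{pp-constructability type}.
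\end{definition}

A \emph{polymorphism} of $(\A',\A)$ \emph{indexed by} a nonempty finite set $D$ is a homomorphism $f\colon(\A')^D\to\A$. For $\alpha\colon D\to D'$, the \emph{minor} $f_\alpha$ is the polymorphism indexed by $D'$ given by $f_\alpha(t)\coloneqq f(t\circ\alpha)$. We write $\Pol(\A',\A)$ for the collection of all polymorphisms, and $\Pol(\A)$ if $\A'=\A$. A map $\xi$ between two such collections is \emph{minor-preserving} if it keeps index sets and satisfies $\xi(f_\alpha)=\xi(f)_\alpha$.

\subsection{Free structures}

Given templates $(\A',\A)$ and $(\B',\B)$, the \emph{free structure} $\F$ has the signature of $\B$. Its elements are the polymorphisms of $(\A',\A)$ indexed by $B'$, and for a $k$-ary symbol $R$ we have
\[
R^\F\coloneqq\{(f_{\pi_1},\dots,f_{\pi_k})\mid f\in\Pol(\A',\A)\text{ is indexed by }R^{\B'}\}.
\]
In particular, $R^\F$ is empty if $R^{\B'}$ is.

\begin{theorem}[Theorem 4.12 in~\cite{BBKO}; see also~\cite{BOP}]\label{thm:free}
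The following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $(\A',\A)\le(\B',\B)$.
\item There is a minor-preserving map from $\Pol(\A',\A)$ to $\Pol(\B',\B)$.
\item $\F\to\B$.
\end{enumerate}
\end{theorem}

We use the following consequence to rule out pp-constructions.

\begin{corollary}\label{cor:obstruction}
Let $\X$ be a structure with the signature of $\B$, and assume that all relations are binary. Suppose that for every element $x$ of $\X$ there is an $f_x\in\Pol(\A',\A)$ indexed by a set $D_x\subseteq B'$. Suppose further that for every $(x,y)\in R^\X$ we have $R^{\B'}\subseteq D_x\times D_y$, and that some $f\in\Pol(\A',\A)$ indexed by $R^{\B'}$ satisfies $f_{\pi_1}=f_x$ and $f_{\pi_2}=f_y$. If $\X\not\to\B$, then $(\A',\A)\not\le(\B',\B)$.
\end{corollary}
\begin{proof}
Send $x$ to the minor of $f_x$ along the inclusion $D_x\to B'$. This is a homomorphism from $\X$ to $\F$. Hence $\F\not\to\B$.
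\end{proof}

\section{Upper bounds}\label{sec:upper}

A \emph{Siggers polymorphism} is a 4-ary polymorphism satisfying $s(a,r,e,a)\approx s(r,a,r,e)$; it need not be idempotent. We need two known results. The second is a uniform version of the dichotomy theorem due to Bodirsky.

\begin{theorem}[\cite{Siggers,KMM,BOP}]\label{thm:siggers}
A finite structure without a Siggers polymorphism pp-constructs every finite structure.
\end{theorem}

\begin{theorem}[Theorem 1.1 in~\cite{BodirskyFPT}]\label{thm:uniform}
There is a deterministic algorithm that, given structures $\X$ and $\B$ of combined length $N$ such that $\B$ has a Siggers polymorphism, decides whether $\X\to\B$ in time $|B|^{O(|B|)}N^{O(1)}$.
\end{theorem}

\begin{lemma}\label{lem:upper}
Deciding pp-constructability is in \NEEXP\ for templates and in \EEXP\ for structures. For every fixed $\B$, deciding whether $\A\le\B$ is in \EXP.
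\end{lemma}
\begin{proof}
Let $\ell$ be the length of the input. Every index set $D$ in the definition of $\F$ has at most $\ell$ elements. So there are at most $\ell^{\ell^\ell}$ maps $(A')^D\to A$, and each can be tested for being a polymorphism in time $\ell^{O(\ell)}$. Hence $\F$ can be computed in time $2^{2^{O(\ell\log\ell)}}$, and in time $2^{\ell^{O(1)}}$ if $\B'$ is fixed. By Theorem~\ref{thm:free}, guessing a homomorphism $\F\to\B$ gives the bound for templates.

For structures, we first test in exponential time whether $\A$ and $\B$ have Siggers polymorphisms. If $\B$ has one, we decide whether $\F\to\B$ using Theorem~\ref{thm:uniform}. Otherwise $\A\le\B$ holds if and only if $\A$ has none either. Here one implication is Theorem~\ref{thm:siggers}, and the other holds because minor-preserving maps preserve the Siggers identity.
\end{proof}

For fixed $\B$, the theorem of Bulatov and Zhuk suffices in place of Theorem~\ref{thm:uniform}.

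\section{Prime cycles and the base digraph}\label{sec:cycles}

In this section we construct polymorphisms that follow a symmetric default rule on all tuples except a few prescribed ones. In Section~\ref{sec:reduction} the exceptional tuples will carry a computation.

\subsection{Choosing values on prime cycles}

We want to choose an entry of a tuple over $\Z_q$ so that the choice ignores rotations of the coordinates and commutes with adding 1 to all entries.

\begin{example}
No such choice exists for the tuple $(0,1,2)$ over $\Z_3$. Rotating it has the same effect as adding 1, so the chosen value $a$ would satisfy $a=a+1$. \eoe
\end{example}

Let $q$ be a prime, and let $\sigma$ be a permutation of a finite set $U$ all of whose cycles have prime length. We call $\varphi\colon U\rightharpoonup\Z_q$ \emph{winding} if its domain is a union of cycles of $\sigma$, each of which is mapped bijectively onto $\Z_q$. The next proof adapts to partial maps the orbit argument by which Bodirsky, Starke, and Vucaj~\cite{BSV} construct polymorphisms of disjoint unions of cycles.

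\begin{lemma}\label{lem:choice}
There is a function $d$ on the non-winding maps $\varphi\colon U\rightharpoonup\Z_q$ such that
\[
d(\varphi)\in\im(\varphi),\qquad d(\varphi\circ\sigma)=d(\varphi),\qquad d(\varphi+1)=d(\varphi)+1.
\]
\end{lemma}
\begin{proof}
The group $\Z\times\Z_q$ acts on the non-winding maps, with $(k,m)$ sending $\varphi$ to $\varphi\circ\sigma^k+m$. Suppose that $(k,m)$ fixes $\varphi$ and $m\ne0$. Let $u$ be in the domain of $\varphi$. Then $\varphi(\sigma^{ik}(u))=\varphi(u)-im$ for all $i$. So the orbit of $u$ under $\sigma^k$ is mapped onto $\Z_q$, and its size is a multiple of $q$. This size divides the prime length of the $\sigma$-cycle through $u$. Hence the orbit is the whole cycle and has size $q$. Since $u$ was arbitrary, $\varphi$ is winding, a contradiction.

Now pick one $\varphi$ from each orbit of the action, and pick some $a\in\im(\varphi)$. By what we have just shown, $d(\varphi\circ\sigma^k+m)\coloneqq a+m$ is well defined. It has the required properties.
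\end{proof}

\subsection{The base digraph}

Fix an odd prime $p$. Let $P\coloneqq\Z_p$ and $O\coloneqq\{o_0,o_1\}$, and let $U$ be their disjoint union. From now on, $\sigma$ is the permutation of $U$ that adds 1 on $P$ and swaps $o_0$ and $o_1$.

\begin{definition}
The \emph{base digraph} $(Z,S)$ has the vertex set $Z\coloneqq U\cup\{\top,*\}$ and the edges
\begin{itemize}
\item $(u,\sigma(u))$ for all $u\in U$,
\item $(\top,z)$ and $(z,\top)$ for all $z\in O\cup\{\top\}$,
\item $(*,z)$ and $(z,*)$ for all $z\in Z$.
\end{itemize}
A tuple $\tau\in Z^U$ is \emph{critical} if $\tau(P)=P$ and $\tau(O)\subseteq O$.
\end{definition}

The only loops are at $\top$ and $*$. We write $a\mathrel S b$ for $(a,b)\in S$, and use this notation coordinatewise for tuples. Note that $\tau$ is critical if and only if $\tau\circ\sigma$ is.

\begin{lemma}\label{lem:default}
There is a function $\delta$ from the non-critical tuples in $Z^U$ to $Z$ with the following properties.
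\begin{enumerate}[label=(\arabic*)]
\item $\delta(\tau)\in\im(\tau)$ and $\delta(\tau\circ\sigma)=\delta(\tau)$.
\item If $\tau\mathrel S\tau'$ and neither tuple is critical, then $\delta(\tau)\mathrel S\delta(\tau')$.
\item If $\tau\mathrel S\tau'$ and exactly one of them is critical, then $\delta$ maps the other to $\top$ or $*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\bar\tau$ be the restriction of $\tau$ to $\tau^{-1}(P)$. Since $p\neq2$, it is winding if and only if it is a permutation of $P$. Take $d$ from Lemma~\ref{lem:choice} with $q=p$, and define $\delta(\tau)$ by the first rule that applies.
\begin{enumerate}[label=(\alph*)]
\item If $*\in\im(\tau)$, then $\delta(\tau)\coloneqq*$.
\item If $\bar\tau$ is nonempty and not winding, then $\delta(\tau)\coloneqq d(\bar\tau)$.
\item If $\top\in\im(\tau)$, then $\delta(\tau)\coloneqq\top$.
\item If $\im(\tau)\subseteq O$, then $\delta(\tau)$ is the value that $\tau$ takes on the majority of $P$.
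\end{enumerate}
If none of (a)--(c) applies and $\bar\tau$ is nonempty, then $\tau$ is critical. So the rules are exhaustive, and (1) is immediate.

Let $\tau\mathrel S\tau'$. If one of the tuples contains $*$, then (2) and (3) are clear. Otherwise $\bar\tau$ and $\bar\tau'$ have the same domain and $\bar\tau'=\bar\tau+1$. If exactly one tuple is critical, then both restrictions are winding, so the other tuple falls under~(c). This proves (3).

If neither tuple is critical, then (b) applies to both or to neither. In the first case $\delta(\tau')=\delta(\tau)+1$. In the second case both values lie in $O\cup\{\top\}$, and we are done if one of them is $\top$. Otherwise (d) applies to both tuples, and the two majority values differ. This proves (2).
\end{proof}

\begin{definition}\label{def:frame}
A \emph{frame} is a finite set $D$ together with a map $\iota\colon U\to D$ and a subset $J\subseteq D$. A tuple $\chi\in Z^D$ is \emph{special} if $\chi\circ\iota$ is critical and $*\in\chi(J)$. We define $b_D\colon Z^D\to Z$ by
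\[
b_D(\chi)\coloneqq
\begin{cases}
\delta(\chi\circ\iota)&\text{if $\chi\circ\iota$ is not critical,}\\
\top&\text{if $\chi$ is special,}\\
\chi(\iota(o_0))&\text{otherwise.}
\end{cases}
\]
We regard $Z$ itself as a frame, where $\iota$ is the inclusion and $J=\{*\}$.
\end{definition}

\begin{lemma}\label{lem:frame}
For every frame $D$, the map $b_D$ is a polymorphism of $(Z,S)$.
\end{lemma}
\begin{proof}
Let $\chi\mathrel S\chi'$. If both tuples fall under the first case, apply Lemma~\ref{lem:default}(2). If exactly one does, then its value lies in $\{\top,*\}$ by Lemma~\ref{lem:default}(3), and the other value lies in $O\cup\{\top\}$. Two such vertices are joined in both directions. If neither does, then both values lie in $O\cup\{\top\}$, which settles the case where one tuple is special. Finally, if both tuples fall under the third case, then they are evaluated at the same coordinate.
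\end{proof}

The next lemma says that $b_Z$ has a loop in the free structure of the base digraph.

\begin{lemma}\label{lem:loop}
The digraph $(Z,S)$ has a polymorphism $h$ indexed by $S$ with $h_{\pi_1}=h_{\pi_2}=b_Z$. Moreover, for every $\chi\in Z^S$ we have $h(\chi)\in\im(\chi)$, or $h(\chi)=\top$ and $*\in\im(\chi)$.
\end{lemma}
\begin{proof}
Turn $S$ into a frame by setting $\iota(u)\coloneqq(u,\sigma(u))$ and $J\coloneqq(\{*\}\times P)\cup(P\times\{*\})$. Let $h$ agree with $b_S$ in the first two cases of Definition~\ref{def:frame}. In the third case put
\[
h(\chi)\coloneqq
\begin{cases}
\chi(o_1,o_0)&\text{if }\chi(\{*\}\times P)=P,\\
\chi(o_0,o_1)&\text{otherwise.}
\end{cases}
\]
This value lies in $O$. The last claim of the lemma is clear.

Suppose that $\chi\mathrel S\chi'$ and that both tuples fall under the third case. Neither takes the value $*$ on $J$, so $\chi(\{*\}\times P)=P$ if and only if $\chi'(\{*\}\times P)=P$. Hence they are evaluated at the same coordinate. All other cases are as in the proof of Lemma~\ref{lem:frame}, so $h$ is a polymorphism.

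Let $\psi\in Z^Z$, $\tau\coloneqq\psi|_U$, and $\chi_i\coloneqq\psi\circ\pi_i$. Then $\chi_1\circ\iota=\tau$ and $\chi_2\circ\iota=\tau\circ\sigma$. If $\tau$ is not critical, then $h(\chi_i)=\delta(\tau)=b_Z(\psi)$. Suppose that $\tau$ is critical. Then $\chi_i(J)=P\cup\{\psi(*)\}$. If $\psi(*)=*$, then $\psi$, $\chi_1$, and $\chi_2$ are special and are all mapped to $\top$. Otherwise, $\chi_1$ is constant on $\{*\}\times P$ and $\chi_2$ maps this set onto $P$. Therefore
\[
h(\chi_1)=\chi_1(o_0,o_1)=\psi(o_0)=\chi_2(o_1,o_0)=h(\chi_2),
\]
and this value is $b_Z(\psi)$.
\end{proof}

\section{Succinct labelling problems}\label{sec:present}

We now define the problem from which we reduce. It asks for a labelling of doubly exponentially many words, which are related by letter-by-letter tests. As in Willard's lower bound~\cite{Willard}, the exponentially many positions are the elements of a product of small sets.

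\begin{definition}
A \emph{presentation} consists of the following finite data:
\begin{itemize}
\item a nonempty digraph $(V,E)$ without loops and without pairs of opposite edges, whose vertices are called \emph{sorts};
\item a nonempty set $L_s$ of \emph{labels} for each sort $s$, and a relation $L_e\subseteq L_s\times L_{s'}$ for each edge $e=(s,s')$;
\item a nonempty set $\Gamma$ of \emph{letters}, and nonempty linearly ordered sets $T_1,\dots,T_n$;
\item for each edge, a nonempty set of \emph{tests}. A test $\rho$ belongs to exactly one edge. It is given by a relation $\Gamma_\rho\subseteq\Gamma^2$ and by nonempty relations $T_{k,\rho}\subseteq T_k^2$, for $1\le k\le n$, that are closed under coordinatewise minimum.
\end{itemize}
The presentation is \emph{Horn} if $\Gamma$ and the sets $L_s$ admit semilattice operations under which all relations $\Gamma_\rho$ and $L_e$ are closed.
\end{definition}

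The elements of $T\coloneqq T_1\times\dots\times T_n$ are called \emph{positions}. For a test $\rho$, let $T_\rho$ be the set of all $(i,j)\in T^2$ with $(i_k,j_k)\in T_{k,\rho}$ for every $k$. We call relations of this form \emph{boxes}. For each sort $s$, let $K_s$ be a separate copy of $\Gamma^T$; its elements are the \emph{words} of sort $s$. For an edge $e=(s,s')$ define
\[
K_e\coloneqq\{(x,y)\in K_s\times K_{s'}\mid (x(i),y(j))\in\Gamma_\rho\text{ for all tests $\rho$ of $e$ and all }(i,j)\in T_\rho\}.
\]
A \emph{solution} is a map $\eta$ that sends each word of sort $s$ to a label in $L_s$, such that $(x,y)\in K_e$ implies $(\eta(x),\eta(y))\in L_e$.

\begin{example}\label{ex:boxes}
Let $T_k=\{0,1\}$ for all $k$, and identify $T$ with $\{0,\dots,2^n-1\}$ using binary notation. Every interval is a union of $O(n)$ sets obtained by fixing some leading bits. So the equality relation on an interval is a union of $O(n)$ boxes. The successor relation is a union of $n$ boxes: in the $k$-th box, bit $k$ changes from 0 to 1, the lower bits change from 1 to 0, and the higher bits are unchanged. One more box gives the successor relation modulo $2^n$. The converses of these relations decompose in the same way. \eoe
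\end{example}

\subsection{Horn presentations and alternating machines}

\begin{lemma}\label{lem:horn}
Solvability of Horn presentations is \EEXP-hard. It is \EXP-hard for Horn presentations with $n=1$ and a suitable fixed choice of $(V,E)$, $(L_s)_{s\in V}$, and $(L_e)_{e\in E}$.
\end{lemma}
\begin{proof}
Alternating exponential space equals \EEXP, and alternating polynomial space equals \EXP~\cite{CKS}. Fix an alternating one-tape machine $M$ with the appropriate space bound that decides a complete problem for the class in question. Both classes are closed under complement. So it suffices to compute, from an input $w$, a Horn presentation that is solvable if and only if $M$ does not accept $w$.

Let $\Gamma$ be the tape alphabet. Choose $N>|w|$ such that $M$ only uses the cells $0,\dots,N-1$. For exponential space take $N=2^n$, with $n$ polynomial in $|w|$ and $T$ as in Example~\ref{ex:boxes}. For polynomial space take $N$ polynomial in $|w|$, $n=1$, and $T_1=\{0,\dots,N-1\}$. In both cases we identify $T$ with $\Z_N$.

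We keep the head at position 0 and rotate the tape instead. For $x\in\Gamma^T$, let $x[b]$ be the word obtained by writing $b$ at position 0, and let $x^\varepsilon(i)\coloneqq x(i+\varepsilon)$ for $\varepsilon=\pm1$. We describe $M$ by finitely many \emph{rules}
\[
r=\bigl(q,a;(q_1,b_1,\varepsilon_1),\dots,(q_k,b_k,\varepsilon_k)\bigr),\qquad k\geq0.
\]
The accepting configurations form the least set with the following property: it contains $(q,x)$ whenever there is such a rule with $x(0)=a$ for which it contains all $(q_m,x[b_m]^{\varepsilon_m})$. Thus an existential state has one rule per transition, a universal state has one rule per letter, and an accepting state has rules with $k=0$. The machine accepts $w$ if and only if the initial configuration $(q_{\mathrm{in}},x_w)$ is accepting, where $x_w$ is $w$ padded with blanks.

The sorts are the states, the rules, the pairs $(r,m)$ with $1\le m\le k$, and a further sort $\mathrm{start}$. For a rule $r$ as above put
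\[
L_r\coloneqq\{(\ell_0,\dots,\ell_k)\in\{0,1\}^{k+1}\mid \text{if $\ell_m=1$ for all $1\le m\le k$, then $\ell_0=1$}\}.
\]
All other sorts have the labels 0 and 1. The edges are as follows.
\[
\begin{array}{l|l|l}
\text{edge }e&(x,y)\in K_e\text{ if and only if}&L_e\\\hline
(r,q)&x(0)=a\text{ and }y=x&\{(\ell,\ell_0)\mid\ell\in L_r\}\\
(r,(r,m))&x(0)=a\text{ and }y=x[b_m]&\{(\ell,\ell_m)\mid\ell\in L_r\}\\
((r,m),q_m)&y=x^{\varepsilon_m}&\{(0,0),(1,1)\}\\
(\mathrm{start},q_{\mathrm{in}})&y=x_w&\{(0,0)\}
\end{array}
\]
This digraph has no loops and no opposite edges. The digraph, the labels, and the relations $L_e$ depend only on $M$.

Each condition in the middle column is a conjunction of polynomially many conditions of the form ``$(x(i),y(j))\in\Theta$ for all $(i,j)\in I$''. Here $\Theta$ is equality or a product of two subsets of $\Gamma$. The relation $I$ is equality on an interval, the cyclic successor relation, or its converse. We split $I$ into polynomially many boxes, using Example~\ref{ex:boxes} for exponential space and singletons for polynomial space. This gives the tests. The presentation is Horn: on $\Gamma$ take the minimum with respect to any linear order, and on labels take the coordinatewise minimum.

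Let $\eta$ be a solution. By induction on the definition of acceptance, the first three rows of the table force $\eta$ to give the label 1 to every word $x$ of sort $q$ such that $(q,x)$ is accepting. By the last row, the initial configuration is not accepting.

Conversely, suppose that $M$ does not accept $w$. Label a word $x$ of sort $q$ by 1 if $(q,x)$ is accepting, and by 0 otherwise. Give a word $x$ of sort $(r,m)$ the label of the word $x^{\varepsilon_m}$ of sort $q_m$. Give a word $x$ of sort $r$ with $x(0)=a$ the tuple of labels of $(q,x)$ and its $k$ successors under $r$; this tuple lies in $L_r$. The other words of sort $r$ are unconstrained. Labelling all words of sort $\mathrm{start}$ by 0 completes a solution.
\end{proof}

\subsection{General presentations and tilings}

\begin{lemma}\label{lem:tiling}
Solvability of presentations is \NEEXP-hard.
\end{lemma}
\begin{proof}
We reduce from the following tiling problem. The input is a finite set $\Delta$ of tiles, relations $H_1,H_2\subseteq\Delta^2$, a tile $t_0$, and a number $n$ in unary. Put $N\coloneqq2^n$. The question is whether $\{0,\dots,2^N-1\}^2$ can be tiled with $t_0$ at the origin such that consecutive tiles in direction $j$ form a pair in $H_j$. This problem is \NEEXP-hard by the standard encoding of computation tables (see~\cite[Section 6.1]{BGG}), where the tiles of the first row spell out the input of the machine.

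Take $T$ as in Example~\ref{ex:boxes} and $\Gamma\coloneqq\{0,1\}^3$. A word $x$ has three tracks $x_1,x_2,x_3$. The first two are the binary coordinates of a cell, and the third holds carry bits. The sorts are $\mathrm{start}$, $\mathrm{grid}$, and $s_j,s_j'$ for $j=1,2$. All sorts have the label set $\Delta$. There are three kinds of edges.
\begin{itemize}
\item For $e=(\mathrm{start},\mathrm{grid})$ we require that $y$ is zero on all tracks, and put $L_e\coloneqq\{(t_0,t_0)\}$.
\item For $e=(s_j,\mathrm{grid})$ and $e=(s_j',\mathrm{grid})$ we require $y=(x_1,x_2,0)$, and $L_e$ is equality.
\item For $e=(s_j,s_j')$ we put $L_e\coloneqq H_j$. We require $y_{3-j}=x_{3-j}$, $y_3=x_3$, $y_j=x_j\oplus x_3$, and
\[
x_3(0)=1,\qquad y_3(i+1)=x_j(i)\,x_3(i)\ \text{ for }i<N-1,\qquad x_j(N-1)\,x_3(N-1)=0.
\]
\end{itemize}
By Example~\ref{ex:boxes}, these conditions can be expressed by $O(n)$ tests. Edges of the second kind force each word of sort $s_j$ or $s_j'$ to carry the label of its cell. The conditions of the third kind describe adding 1 to coordinate $j$ without overflow, so they relate exactly the consecutive cells in direction~$j$. Hence the presentation is solvable if and only if a tiling exists.
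\end{proof}

\section{From presentations to pp-constructions}\label{sec:reduction}

Throughout this section we fix a presentation. By adding one-element factors to $T$, we may assume that the number of factors is the least odd prime $p\ge n$. We index the factors by $P=\Z_p$, and let $(Z,S)$ be the base digraph for this $p$. For $z\in O$ we put $T_z\coloneqq\{\bullet\}$ and $T_{z,\rho}\coloneqq\{(\bullet,\bullet)\}$. Finally, let $(q_s)_{s\in V}$ list the first $|V|$ odd primes, and put $C_s\coloneqq\Z_{q_s}$.

\subsection{The two structures}

For each $z\in Z$ we define structures $\A_z$ and $\B_z$, the \emph{fibres over $z$}. Their domains are disjoint unions of sets $A_{z,s}$ and $B_{z,s}$, one for each sort $s$. The fibre $\A_z$ has binary relations $\Next_s$ and $\Sync_s$ on $A_{z,s}$. It also has a relation $R_\rho\subseteq A_{z,s}\times A_{z,s'}$ for each test $\rho$ of an edge $e=(s,s')$.
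\begin{itemize}
\item For $z\in U$, the set $A_{z,s}$ is a copy of $T_z$. The relation $\Next_s$ is equality, $\Sync_s$ is the full relation, and $R_\rho\coloneqq T_{z,\rho}$.
\item The set $A_{*,s}$ is a copy of $C_s$. The relation $\Next_s$ consists of the pairs $(a,a+1)$, the relation $\Sync_s$ is equality, and $R_\rho\coloneqq C_s\times C_{s'}$.
\item The set $A_{\top,s}$ is the disjoint union of copies of $C_s$, $L_s$, and $\Gamma$. The relation $\Next_s$ consists of the pairs $(a,a+1)$ with $a\in C_s$ and the pairs $(a,a)$ with $a\in L_s\cup\Gamma$. The relation $\Sync_s$ is the union of equality and $\Gamma^2$. Finally,
\[
R_\rho\coloneqq\Gamma_\rho\cup L_e\cup(C_s\times A_{\top,s'})\cup(A_{\top,s}\times C_{s'}).
\]
\end{itemize}
Note that the inclusions $C_s\subseteq A_{\top,s}$ form a homomorphism $\A_*\to\A_\top$.

The fibre $\B_z$ has a relation $\Next_s$ for each sort and a relation $R_e$ for each edge.
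\begin{itemize}
\item For $z\in U$, the set $B_{z,s}$ is a copy of $\{\bullet\}$, and each relation contains the unique pair of the appropriate sorts.
\item We put $B_{*,s}\coloneqq A_{*,s}$ and $B_{\top,s}\coloneqq C_s\cup L_s\subseteq A_{\top,s}$. Here $\Next_s$ is inherited from $\A_z$, and $R_e$ is the restriction of $R_\rho$ for any test $\rho$ of $e$. The choice of $\rho$ does not matter.
\end{itemize}

\begin{definition}
The structure $\A$ is the disjoint union of $(Z,S)$ and all fibres $\A_z$, expanded by the relations
\[
\Base_s\coloneqq\{(a,z)\mid z\in Z,\ a\in A_{z,s}\}\qquad(s\in V).
\]
The structure $\B$ is built in the same way from the fibres $\B_z$. The induced substructures $\A^-$ of $\A$ and $\B^-$ of $\B$ are obtained by deleting all labels and letters from the fibres over $\top$.
\end{definition}

All relations are binary, and the four structures can be computed in polynomial time. Observe that $\B$ depends only on $p$, on $(V,E)$, and on the sets $L_s$ and relations $L_e$.

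\subsection{Solvable presentations}

\begin{lemma}\label{lem:yes}
If the presentation is solvable, then $\A\le\B$ and $(\A^-,\A)\le(\B^-,\B)$.
\end{lemma}
\begin{proof}
For a tuple $x=(x_i)_{i\in T}$ of variables, let $\mathrm{eq}(x)$ be the formula $\bigwedge_{i,j}x_i=x_j$, and let $\mathrm{sync}_s(x)$ be $\bigwedge_{i,j}\Sync_s(x_i,x_j)$. Let $\CC$ and $\CC^-$ be the pp-powers of $\A$ and $\A^-$ in which the relations of $\B$ are defined as follows, where $e=(s,s')$:
\begin{align*}
S(x,y)&\colon\quad \mathrm{eq}(x)\wedge\mathrm{eq}(y)\wedge\textstyle\bigwedge_i S(x_i,y_i),\\
\Base_s(x,y)&\colon\quad \mathrm{sync}_s(x)\wedge\mathrm{eq}(y)\wedge\textstyle\bigwedge_i\Base_s(x_i,y_i),\\
\Next_s(x,y)&\colon\quad \mathrm{sync}_s(x)\wedge\mathrm{sync}_s(y)\wedge\textstyle\bigwedge_i\Next_s(x_i,y_i),\\
R_e(x,y)&\colon\quad \mathrm{sync}_s(x)\wedge\mathrm{sync}_{s'}(y)\wedge\textstyle\bigwedge_{\rho\text{ a test of }e}\ \bigwedge_{(i,j)\in T_\rho}R_\rho(x_i,y_j).
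\end{align*}

For $z\in P$, map the element of $B_{z,s}$ to the tuple $(i_z)_{i\in T}$ over $A_{z,s}$. Map every other element of $\B$ to the constant tuple with that value. Since $(i,j)\in T_\rho$ implies $(i_z,j_z)\in T_{z,\rho}$, this is a homomorphism $\B\to\CC$. The formulas are quantifier-free, so it restricts to a homomorphism $\B^-\to\CC^-$.

Let $\eta$ be a solution. We define a map $\gamma$ from $\CC$ to $\B$. A constant tuple over $Z$ is sent to its value. A tuple $x$ satisfying $\mathrm{sync}_s$ has all its entries in one set $A_{z,s}$. If $z\in U$, let $\gamma(x)$ be the element of $B_{z,s}$. Otherwise there are two possibilities. Either $x$ is constant with a value in $B_{z,s}$, and we let $\gamma(x)$ be this value. Or $z=\top$ and $x$ is a word of sort $s$, and we put $\gamma(x)\coloneqq\eta(x)$. All remaining tuples occur in no relation of $\CC$ and are mapped arbitrarily.

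Clearly, $\gamma$ preserves $S$ and $\Base_s$. It preserves $\Next_s$ because a word is related only to itself and every label has a $\Next_s$-loop. Let $(x,y)\in R_e^\CC$. The defining formula contains at least one atom $R_\rho(x_i,y_j)$, so $x$ and $y$ lie over the same $z$. There is nothing to check unless $z=\top$ and neither tuple has its entries in a cycle. In that case the same atom shows that either both tuples are constant with a pair of labels from $L_e$, or both are words. If both are words, then $(x,y)\in K_e$, and so $(\eta(x),\eta(y))\in L_e$. Hence $\CC\to\B$, and both claims follow.
\end{proof}

\subsection{Unsolvable presentations}

To rule out all pp-constructions we need one property of the fibres. Products of fibres are taken sort by sort, and homomorphisms between them are required to preserve sorts.

\begin{lemma}\label{lem:commutative}
Let $\A'=\A^-$, or let the presentation be Horn and $\A'=\A$. Then for every $z\in Z$ there is a commutative homomorphism $m_z\colon\A'_z\times\A'_z\to\A'_z$.
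\end{lemma}
\begin{proof}
For $z\in U$ take the minimum on $T_z$. On $C_s$ take $(a,b)\mapsto(a+b)/2$, which is defined because $q_s$ is odd. This settles the fibre over $*$, and also the fibre over $\top$ if $\A'=\A^-$.

It remains to treat $\A_\top$ in the Horn case. Each set $A_{\top,s}$ has three parts, which we list in the order $C_s,L_s,\Gamma$. Within a part, use the average or the semilattice operation. On arguments from different parts, return the one from the earlier part.

Each pair in $\Next_s$, $\Sync_s$, $L_e$, or $\Gamma_\rho$ has both entries in parts of the same kind. For two pairs of the same kind, the operation on that kind of part preserves the relation. For two pairs of different kinds, the operation returns one of the pairs. Finally, if one of two pairs from $R_\rho$ has an entry in a cycle, then so does the resulting pair, which therefore lies in $R_\rho$.
\end{proof}

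In the next proof, the polymorphisms ignore the presentation except over the special tuples of Definition~\ref{def:frame}. A special tuple visits every vertex of $P$, so a tuple over it determines a position. It also visits $*$, and the prime cycles in that fibre determine which word, if any, is read at this position.

\begin{lemma}\label{lem:no}
If the presentation is not solvable, then $(\A^-,\A)\not\le(\B^-,\B)$. If in addition it is Horn, then $\A\not\le\B$.
\end{lemma}
\begin{proof}
Let $\A',\B'$ stand for $\A^-,\B^-$ in the first claim and for $\A,\B$ in the second. We apply Corollary~\ref{cor:obstruction} to the following structure $\X$. Its elements are all words of all sorts and one further element $\zeta$. Its relations are
\[
S\coloneqq\{(\zeta,\zeta)\},\qquad \Base_s\coloneqq K_s\times\{\zeta\},\qquad \Next_s\coloneqq\{(x,x)\mid x\in K_s\},\qquad R_e\coloneqq K_e.
\]
A homomorphism $\X\to\B$ would send $\zeta$ to $\top$ or $*$. It would send every word of sort $s$ to an element of the corresponding fibre with a $\Next_s$-loop. The only such elements are the labels over~$\top$, so the homomorphism would yield a solution. Hence $\X\not\to\B$. It remains to construct the polymorphisms.

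\medskip\noindent\emph{Step 1: the shape of the polymorphisms.}
A tuple $t\in(A')^D$ has \emph{sort $r$ and lies over} $\chi\in Z^D$ if $t(w)\in A_{\chi(w),r}$ for all $w\in D$. It is \emph{mixed} if it has no sort and does not belong to $Z^D$. Mixed tuples occur in no relation of $(\A')^D$, and we always map them to $*$. To obtain a polymorphism of $(\A',\A)$ indexed by $D$, it therefore suffices to give
\begin{itemize}
\item a polymorphism $b\colon Z^D\to Z$ of the base digraph, and
\item for each $\chi\in Z^D$, a homomorphism $\prod_{w\in D}\A'_{\chi(w)}\to\A_{b(\chi)}$.
\end{itemize}

We construct a polymorphism $f_v$ indexed by a set $D_v$ whenever $v$ is $\zeta$, a word, or a pair from some $K_e$. The sets $D_v$ are given in the table below, where $e=(s,s')$. Every element of $D_v$ lies over a vertex of $Z$, where a vertex lies over itself. Exactly one element $\iota(u)$ lies over each $u\in U$, and we let $J$ be the set of elements over $*$. This turns $D_v$ into a frame.
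\[
\begin{array}{c|c|c}
v&D_v&J\\\hline
\zeta&Z&\{*\}\\
x\in K_s&\bigcup_{z\in Z}B'_{z,s}&C_s\\
(x,y)\in K_e&R_e^{\B'}&C_s\times C_{s'}
\end{array}
\]
On $Z^{D_v}$ we let $f_v$ be the polymorphism $b_{D_v}$ from Lemma~\ref{lem:frame}.

\medskip\noindent\emph{Step 2: decoding partial maps.}
For every sort $r$ and every $\varphi\colon J\rightharpoonup C_r$ we define $\lambda_v(\varphi)\in C_r\cup K_r$.
\begin{itemize}
\item Put $\lambda_\zeta(\varphi)\coloneqq\varphi(*)$.
\item Let $x\in K_s$. Apply Lemma~\ref{lem:choice} to the permutation $a\mapsto a+1$ of $C_s$ and the prime $q_r$. If $\varphi$ is not winding, put $\lambda_x(\varphi)\coloneqq d(\varphi)$. Otherwise $\varphi$ is a bijection $C_s\to C_r$, so $r=s$, and we put $\lambda_x(\varphi)\coloneqq x$.
\item Let $v=(x,y)\in K_e$. If $\varphi=\varphi'\circ\pi_1$ for a partial map $\varphi'$, put $\lambda_v(\varphi)\coloneqq\lambda_x(\varphi')$. If $\varphi=\varphi'\circ\pi_2$, put $\lambda_v(\varphi)\coloneqq\lambda_y(\varphi')$. If $\varphi$ has neither form, let $\lambda_v(\varphi)$ be its value at the first element of its domain, with respect to a fixed order on $J$.
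\end{itemize}
In the last item, a map of both forms is total and constant, and then both rules return its value. The definitions give the following two properties.
\begin{enumerate}[label=(L\arabic*)]
\item If $\lambda_v(\varphi)\in C_r$, then $\lambda_v(\varphi+1)=\lambda_v(\varphi)+1$. If $\lambda_v(\varphi)$ is a word, then $\lambda_v(\varphi+1)=\lambda_v(\varphi)$.
\item If $\lambda_v(\varphi)$ is a word, then it is $v$ itself or one of the two components of the pair $v$.
\end{enumerate}

\medskip\noindent\emph{Step 3: the polymorphisms on the fibres.}
For every non-critical $\tau\in Z^U$ fix some $u_\tau\in U$ with $\tau(u_\tau)=\delta(\tau)$. For critical $\tau$ put $u_\tau\coloneqq o_0$. Let $t$ be a tuple of sort $r$ over $\chi\in Z^{D_v}$, and let $\tau\coloneqq\chi\circ\iota$. We distinguish three cases.
\begin{enumerate}[label=(\roman*)]
\item If $\tau$ is constant with value $z$, put $f_v(t)\coloneqq m_z\bigl(t(\iota(o_0)),t(\iota(o_1))\bigr)$, with $m_z$ from Lemma~\ref{lem:commutative}.
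\item If $\tau$ is not constant and $\chi$ is not special, put $f_v(t)\coloneqq t(\iota(u_\tau))$.
\item Let $\chi$ be special. Restricting $t$ to $J\cap\chi^{-1}(*)$ gives a map $\varphi_t\colon J\rightharpoonup C_r$. Since $\tau$ permutes $P$, there is a unique position $\pos(t)\in T$ with $\pos(t)_{\tau(u)}=t(\iota(u))$ for all $u\in P$. We define $f_v(t)\in A_{\top,r}$ by
\[
f_v(t)\coloneqq
\begin{cases}
\lambda_v(\varphi_t)&\text{if }\lambda_v(\varphi_t)\in C_r,\\
y(\pos(t))&\text{if $\lambda_v(\varphi_t)$ is a word $y$.}
\end{cases}
\]
\end{enumerate}
For fixed $\chi$, cases (i) and (ii) clearly give homomorphisms to the fibre over $b_{D_v}(\chi)$. We verify the same for case (iii). Let $t$ and $t'$ lie over the same special $\chi$.

If $(t,t')$ is in $\Next_r$, then $\varphi_{t'}=\varphi_t+1$ and $\pos(t')=\pos(t)$. By (L1), the images are either consecutive elements of $C_r$ or the same letter. So they form a pair in $\Next_r$.

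If $(t,t')$ is in $\Sync_r$, then $\varphi_{t'}=\varphi_t$. The images are either equal or both letters, so they form a pair in $\Sync_r$.

Let $(t,t')$ be in $R_\rho$, where $\rho$ is a test of the edge $e'=(r,r')$. If one of the images lies in a cycle, we are done. Otherwise $y\coloneqq\lambda_v(\varphi_t)$ and $y'\coloneqq\lambda_v(\varphi_{t'})$ are words of the distinct sorts $r$ and $r'$. By (L2), $v$ is a pair in $K_e$ for an edge $e$ joining these two sorts. There is only one such edge, so $e=e'$ and $v=(y,y')$. The coordinates $\iota(u)$ with $u\in P$ show that $(\pos(t),\pos(t'))\in T_\rho$. By the definition of $K_e$,
\[
(f_v(t),f_v(t'))=\bigl(y(\pos(t)),\,y'(\pos(t'))\bigr)\in\Gamma_\rho\subseteq R_\rho.
\]
Hence $f_v$ is a polymorphism.

\medskip\noindent\emph{Step 4: the relations $\Next_s$, $\Base_s$, and $R_e$.}
Let $x\in K_s$. In $\B'$, the relation $\Next_s$ is the graph of a permutation $\nu$ of $D_x$, and $\Base_s$ is the graph of a map $\beta\colon D_x\to Z$. We claim that
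\begin{equation}\label{eq:minors}
(f_x)_\nu=f_x,\qquad (f_x)_\beta=f_\zeta,\qquad (f_{(x,y)})_{\pi_1}=f_x,\qquad (f_{(x,y)})_{\pi_2}=f_y,
\end{equation}
where $(x,y)\in K_e$ in the last two identities.

Let $\alpha$ be one of the four maps $\nu,\beta,\pi_1,\pi_2$. It is surjective, commutes with the maps $\iota$, and maps the set $J$ of its source onto the set $J$ of its target. Hence $t\circ\alpha$ is mixed if and only if $t$ is, and the two tuples have the same entries at the coordinates $\iota(u)$. Likewise, $\chi\circ\alpha$ is special if and only if $\chi$ is. This proves~\eqref{eq:minors} on all tuples outside case (iii).

In case (iii) we have $\pos(t\circ\alpha)=\pos(t)$ and $\varphi_{t\circ\alpha}=\varphi_t\circ\alpha|_J$. It remains to see that the two partial maps are decoded to the same value. For $\nu$ this follows from Lemma~\ref{lem:choice}, since rotating a map does not affect whether it is winding. For $\beta$, the map $\varphi_t\circ\beta|_J$ is constant, so it is decoded to its value $\varphi_t(*)$. For $\pi_1$ and $\pi_2$ it holds by the definition of $\lambda_{(x,y)}$. This proves~\eqref{eq:minors}.

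For a pair $(x,y)\in R_e^\X$, the polymorphism required by Corollary~\ref{cor:obstruction} is $f_{(x,y)}$. For the pairs $(x,x)\in\Next_s^\X$ and $(x,\zeta)\in\Base_s^\X$, take the minors of $f_x$ along $w\mapsto(w,\nu(w))$ and $w\mapsto(w,\beta(w))$, respectively.

\medskip\noindent\emph{Step 5: the relation $S$.}
We extend the polymorphism $h$ from Lemma~\ref{lem:loop} to the fibres. Let $t$ be a tuple of some sort over $\chi\in Z^S$.
\begin{itemize}
\item If $\chi$ is constant with value $z$, put $h(t)\coloneqq m_z\bigl(t(o_0,o_1),t(o_1,o_0)\bigr)$.
\item If $\chi=\psi\circ\pi_1$ for a non-constant $\psi\in Z^Z$, put $h(t)\coloneqq f_\zeta\bigl(z\mapsto t(z,*)\bigr)$.
\item If $\chi=\psi\circ\pi_2$ for a non-constant $\psi\in Z^Z$, put $h(t)\coloneqq f_\zeta\bigl(z\mapsto t(*,z)\bigr)$.
\item Otherwise, Lemma~\ref{lem:loop} lets us fix a coordinate $w\in S$, depending only on $\chi$, such that $\chi(w)=h(\chi)$, or $\chi(w)=*$ and $h(\chi)=\top$. Put $h(t)\coloneqq t(w)$, in the latter case followed by the homomorphism $\A_*\to\A_\top$.
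\end{itemize}
The cases do not overlap, because $\psi\circ\pi_1=\psi'\circ\pi_2$ implies $\psi(z)=\psi'(*)$ for all $z\in Z$. Each case gives a homomorphism to the fibre over $h(\chi)$. In the second and third case this uses $h(\psi\circ\pi_i)=b_Z(\psi)$. So $h$ is a polymorphism of $(\A',\A)$.

We claim that $h_{\pi_1}=h_{\pi_2}=f_\zeta$. On $Z^Z$ this is Lemma~\ref{lem:loop}, and on mixed tuples it follows from the surjectivity of $\pi_1$ and $\pi_2$. Let $t$ lie over $\psi\in Z^Z$. If $\psi$ is not constant, then $h(t\circ\pi_i)=f_\zeta(t)$ by definition. If $\psi$ is constant with value $z$, then case (i) and the commutativity of $m_z$ give
\[
h(t\circ\pi_1)=m_z(t(o_0),t(o_1))=f_\zeta(t)=m_z(t(o_1),t(o_0))=h(t\circ\pi_2).
\]

All assumptions of Corollary~\ref{cor:obstruction} are now verified. Therefore $(\A',\A)\not\le(\B',\B)$.
\end{proof}

\section{The complexity of the pp-constructability order}\label{sec:main}

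We can now prove the results announced in the introduction.

\begin{theorem}\label{thm:main}
The following statements hold, and the lower bounds hold even if all relations are binary.
\begin{enumerate}[label=(\arabic*)]
\item Deciding whether $\A\le\B$ for given finite structures $\A$ and $\B$ is \EEXP-complete.
\item For every finite structure $\B$, deciding whether a given finite structure pp-constructs $\B$ is in \EXP. For some $\B$ this problem is \EXP-complete.
\item Deciding whether one finite promise template pp-constructs another is \NEEXP-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds are Lemma~\ref{lem:upper}. By Lemmata~\ref{lem:yes} and~\ref{lem:no}, a Horn presentation is solvable if and only if the associated structures satisfy $\A\le\B$. So (1) follows from the first part of Lemma~\ref{lem:horn}. For the presentations in the second part of that lemma we have $p=3$, and the digraph $(V,E)$, the labels, and the relations $L_e$ are fixed. Hence $\B$ is fixed, which gives (2).

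By the same two lemmata, an arbitrary presentation is solvable if and only if $(\A^-,\A)\le(\B^-,\B)$. So (3) follows from Lemma~\ref{lem:tiling}.
\end{proof}

\begin{corollary}
Deciding whether two finite structures have the same pp-constructability type is \EEXP-complete.
\end{corollary}
\begin{proof}
Only hardness needs an argument. Let $\A$ and $\B$ have binary relations. Let $\mathbb M$ be the structure on $A\times B$ whose relations are the kernels of the two projections and the preimages of the relations of $\A$ and $\B$ under these projections. It can be computed in polynomial time. Its polymorphisms are exactly the operations that act as a polymorphism of $\A$ on the first coordinate and as a polymorphism of $\B$ on the second. By Theorem~\ref{thm:free}, we have $\mathbb M\le\A$, and $\A\le\mathbb M$ holds if and only if $\A\le\B$. So $\A$ and $\mathbb M$ have the same type if and only if $\A\le\B$.
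\end{proof}

\section{Conclusion}

We have shown that the upper bounds obtained from the free structure are tight for finite structures, for a fixed target, and for promise templates. Our reduction uses many relation symbols, so it does not settle the case of a single binary relation.

\begin{question}
Is pp-constructability \EEXP-hard for finite digraphs?
\end{question}

In Theorem~\ref{thm:main}(2) we fixed the target. Fixing the source instead leaves the upper bound at \EEXP, whereas our reduction stores the input of the machine in the source.

\begin{question}
Is there a finite structure $\A$ for which it is \EEXP-hard to decide whether $\A$ pp-constructs a given finite structure?
\end{question}

\end{document}
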